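\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\dt}{\partial_{\tau}}
\newcommand{\zd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\inner}[1]{\langle#1\rangle}

\title{Analysis of the BDF2 scheme for diffusion equations\\ on arbitrary time meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liao and Zhang used orthogonal convolution kernels to prove that the variable-step BDF2 scheme for linear reaction-diffusion equations is stable and convergent in the $L^2$ norm when the step ratios do not exceed $(3+\sqrt{17})/2$. We give a shorter proof that needs no condition on the ratios. A one-step induction shows that each eigenmode of the discrete solution is dominated by a solution of the same scheme without diffusion, and Parseval's identity then gives stability. The scheme is second-order convergent on every mesh, even when it is started by the backward Euler method. The stability and error estimates of Liao and Zhang follow, after the correction of one mesh-dependent constant. An example shows that this correction is necessary.
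\\[1ex]
\emph{Keywords}: linear diffusion equations, variable-step BDF2 scheme, arbitrary step ratios, comparison lemma, stability and convergence\\[1ex]
\emph{AMS subject classifications}: 65M06, 65M12
\end{abstract}

\section{Introduction}

An adaptive integrator should be free to choose its steps according to the solution. For the two-step backward differentiation formula (BDF2) applied to parabolic equations, the stability theory has limited this freedom by bounding the ratio of consecutive steps. We show that, for the standard linear model, the $L^2$ theory becomes simpler when this bound is dropped. The model is
\begin{equation}\label{pde}
\partial_tu-\varepsilon\Delta u=\kappa(x)u+f(t,x)\quad\text{for $x\in\Omega$ and $0<t\le T$,}
\end{equation}
on a bounded domain $\Omega$, with $u=0$ on $\partial\Omega$ and $u(0)=u_0$. Here $\varepsilon>0$ is constant, $|\kappa(x)|\le\kappa^*$, and all functions are real. We write $\inner{\cdot,\cdot}$ and $\norm{\cdot}$ for the inner product and norm of $L^2(\Omega)$, and $|\cdot|_1$ for the $H^1$ seminorm. The Poincar\'e inequality on $H_0^1(\Omega)$ reads $\norm{w}\le C_\Omega|w|_1$.

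For a mesh $0=t_0<t_1<\dots<t_N=T$, let $\tau_n:=t_n-t_{n-1}$ and $\tau:=\max_n\tau_n$. Let $r_n:=\tau_n/\tau_{n-1}$ for $n\ge2$, and $r_1:=0$. Put $\dt v^n:=(v^n-v^{n-1})/\tau_n$ for $n\ge1$, and $\dt v^0:=0$. In terms of these quotients the BDF2 formula is
\begin{equation}\label{bdf2}
D_2v^n=(1+a_n)\dt v^n-a_n\dt v^{n-1},\qquad a_n:=\frac{r_n}{1+r_n}\in[0,1).
\end{equation}
Since $a_1=0$, the first step is the backward Euler (BDF1) formula. We study the scheme
\begin{equation}\label{scheme}
D_2u^n=\varepsilon\Delta u^n+\kappa u^n+f^n\quad\text{for $m<n\le N$,}
\end{equation}
understood weakly, with $u^n\in H_0^1(\Omega)$ and $f^n:=f(t_n)\in L^2(\Omega)$. The index $m\in\{0,1\}$ records how the scheme is started. If $m=0$, then $u^0\in L^2(\Omega)$ is given and $u^1$ is computed by BDF1. If $m=1$, then $u^0,u^1\in L^2(\Omega)$ are both given, for instance by a high-order starting scheme. Set $\mu:=\max\{0,\sup\kappa\}\le\kappa^*$. By the Lax--Milgram lemma, \eqref{scheme} has a unique solution when $\mu\tau<1$.

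Le Roux \cite{LeRoux} analysed variable-step multistep methods by spectral techniques on nearly uniform meshes. Energy arguments later gave $L^2$ stability of BDF2 for ratios up to about $1.868$ (Becker \cite{Becker}), up to $1.91$ (Emmrich \cite{Emmrich}), and below $1+\sqrt2$ (Wang, Mao and Wang \cite{WMW}). The last number is the classical zero-stability bound \cite{Grigorieff}. Liao and Zhang \cite{LZ} went beyond it and proved stability and convergence under the condition
\begin{itemize}
\item[\textbf{S1}.] $0<r_k\le r_s:=(3+\sqrt{17})/2\approx3.561$ for $2\le k\le N$.
\end{itemize}
They obtained second order with a high-order starting scheme, or under the condition
\begin{itemize}
\item[\textbf{S2}.] \textbf{S1} holds, and the number $N_0$ of ratios $r_k\ge1+\sqrt2$ is much smaller than $N$.
\end{itemize}
Their proof shows that the BDF2 kernels are positive semi-definite and transfers this property to the inverse kernels, called discrete orthogonal convolution (DOC) kernels. It then establishes positivity and summation formulas for the DOC kernels, and ends with a summed energy estimate. The ratio bound enters at the first of these steps. Zhang and Zhao \cite{ZZ} refined the method to obtain second order with the BDF1 start for $r_k\le4.8645$, and the bound on the single ratio $r_2$ was removed in \cite{ZYDZ}.

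The work closest to ours is that of Li and Liao \cite{LL}. They write BDF2 in the form \eqref{bdf2}, measure the starting error by its difference quotient, and prove stability on arbitrary meshes for ordinary differential equations. We take both of these ideas from them. Their estimate assumes $\tau\le1/(4L)$ and contains the factor $\exp(4Lt_{n-1})$, where $L$ is the Lipschitz constant, so it does not apply to diffusion. The scalar test equation with a negative coefficient and variable steps was studied by Calvo, Montijano and R\'andez \cite{CMR}, and contractivity of multistep methods in maximum norms goes back to Nevanlinna and Liniger \cite{NL}. We have not compared our scalar lemma with these two papers in detail, and we claim no priority for its homogeneous case.

Our estimates are expressed through the running averages
\begin{equation}\label{averages}
F^m:=\norm{\dt u^m},\qquad F^k:=\frac{a_kF^{k-1}+\norm{f^k}}{1+a_k}\quad\text{for $k>m$.}
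\end{equation}
Thus $F^1=\norm{f^1}$ if $m=0$, and $F^1=\norm{\dt u^1}$ if $m=1$. For $\kappa\le0$, Theorem \ref{thm:diss} states that on every mesh
\[
\norm{u^n}\le\norm{u^m}+\sum_{k=m+1}^n\tau_kF^k .
\]
The proof consists of solving a $2\times2$ linear system (Lemma \ref{lem:comp}) and applying Parseval's identity. Theorem \ref{thm:gen} extends the estimate to bounded $\kappa$, and Theorem \ref{thm:conv} gives second-order convergence on every mesh. These results contain Theorems 2.2, 3.1, 3.2 and 3.3 and Corollary 2.2 of \cite{LZ}, with one correction to the constant in Theorem 3.2 there, which is explained in Section 4. (Statement numbers and constants from \cite{LZ} refer to its arXiv version.) For completeness we also prove the energy law \cite[Theorem 2.1]{LZ}. It is the only result below that uses \textbf{S1}, and nothing else depends on it.

\section{Stability analysis in the dissipative case}

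\subsection{A comparison lemma and $L^2$ norm stability}

We compare a single mode with the solution $Y$ of $D_2Y^n=|g^n|$, in which the damping has been removed. To close the induction, we also bound the difference quotient and allow it the extra term $\lambda Y^n$.

\begin{lemma}\label{lem:comp}
Let $\lambda\ge0$, and let $D_2y^n+\lambda y^n=g^n$ for $m<n\le N$. Define $Y^m:=|y^m|$, $V^m:=|\dt y^m|$ and
\begin{equation}\label{majorant}
(1+a_n)V^n=a_nV^{n-1}+|g^n|,\qquad Y^n=Y^{n-1}+\tau_nV^n\quad\text{for $n>m$.}
\end{equation}
Then, on every mesh,
\[
|y^n|\le Y^n\quad\text{and}\quad|\dt y^n|\le V^n+\lambda Y^n\quad\text{for $m\le n\le N$.}
\]
\end{lemma}

\begin{proof}
Both bounds hold for $n=m$. Assume them at level $n-1$, and write $a:=a_n$, $d:=1+a+\lambda\tau_n$ and $h:=a\,\dt y^{n-1}+g^n$. Solving the equations $(1+a)\dt y^n+\lambda y^n=h$ and $y^n-\tau_n\dt y^n=y^{n-1}$ gives
\[
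d\,y^n=(1+a)y^{n-1}+\tau_nh,\qquad d\,\dt y^n=h-\lambda y^{n-1}.
\]
By the induction hypothesis and \eqref{majorant}, $|h|\le(1+a)V^n+a\lambda Y^{n-1}$. Since $a\le1$ and $0\le Y^{n-1}\le Y^n$, we obtain
\begin{align*}
d\,|y^n|&\le(1+a)Y^n+a\lambda\tau_nY^{n-1}\le d\,Y^n,\\
d\,|\dt y^n|&\le(1+a)(V^n+\lambda Y^{n-1})\le d\,(V^n+\lambda Y^n).\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:diss}
Let $\kappa\le0$. On every mesh, the solution of \eqref{scheme} satisfies, for $m\le n\le N$,
\[
\norm{u^n}\le\norm{u^m}+\sum_{k=m+1}^n\tau_kF^k
\le\norm{u^m}+t_n\max\big\{\norm{\dt u^m},\norm{f^{m+1}},\dots,\norm{f^n}\big\}.
\]
In particular, if $m=0$ and $f=0$, then $\norm{u^n}\le\norm{u^0}$.
\end{theorem}

\begin{proof}
The space $L^2(\Omega)$ has an orthonormal basis of Dirichlet eigenfunctions $\varphi_i$ of $-\varepsilon\Delta-\kappa$, with eigenvalues $\lambda_i>0$. Testing \eqref{scheme} with $\varphi_i$ shows that Lemma \ref{lem:comp} applies to $y_i^n:=\inner{u^n,\varphi_i}$, with $\lambda=\lambda_i$ and $g^n=\inner{f^n,\varphi_i}$. Collect the majorants into sequences $\mathbf Y^n=(Y_i^n)_i$ and $\mathbf V^n=(V_i^n)_i$. By \eqref{majorant}, Parseval's identity and the triangle inequality, induction on $k$ gives $\norm{\mathbf V^k}_{\ell^2}\le F^k$. Hence
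\[
\norm{u^n}\le\norm{\mathbf Y^n}_{\ell^2}
=\Big\|\mathbf Y^m+\sum_{k=m+1}^n\tau_k\mathbf V^k\Big\|_{\ell^2}
\le\norm{u^m}+\sum_{k=m+1}^n\tau_kF^k .
\]
The second bound holds because $F^k$ is a convex combination of $F^{k-1}$ and $\norm{f^k}$.
\end{proof}

\begin{remark}\label{rem:doc}
The estimates of \cite{LZ} are written with the DOC kernels $\theta^{(k)}_{k-j}$. By definition, these are the entries of the inverse of the triangular matrix that maps $(v^k-v^{k-1})_{k\ge1}$ to $(D_2v^k)_{k\ge1}$. The sequence $v^n=\sum_{k=1}^n\tau_kF^k$ satisfies $D_2v^1=F^1$ and $D_2v^k=\norm{f^k}$ for $k\ge2$. Therefore
\[
\tau_kF^k=\theta^{(k)}_{k-1}F^1+\sum_{j=2}^k\theta^{(k)}_{k-j}\norm{f^j}.
\]
So the cases $m=0$ and $m=1$ of Theorem \ref{thm:diss} are Theorem 2.2 and Corollary 2.2 of \cite{LZ}, with the factor $2$ replaced by $1$ and with no hypothesis on the mesh.
\end{remark}

\subsection{Energy stability}

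Let $\kappa\le0$, $m=0$ and $u^0\in H_0^1(\Omega)$, and put $\norm{w}_A^2:=\varepsilon|w|_1^2-\inner{\kappa w,w}$. The modified energy of \cite{LZ} is
\[
E^0:=\norm{u^0}_A^2,\qquad E^k:=a_{k+1}\tau_k\norm{\dt u^k}^2+\norm{u^k}_A^2\quad\text{for $k\ge1$,}
\]
where $r_{N+1}\in(0,r_s]$ is arbitrary. The next proof is the energy argument of \cite{LZ} (see also \cite{CWYZ}), with a concavity observation in place of a case analysis.

\begin{theorem}\label{thm:energy}
Under \textbf{S1}, we have $\dt E^k\le2\inner{f^k,\dt u^k}$ for $1\le k\le N$, and
\[
\sqrt{E^n}\le\sqrt{E^0}+4\varepsilon^{-1/2}C_\Omega S_n,\qquad S_n:=\norm{f^1}+\sum_{k=2}^n\norm{f^k-f^{k-1}}.
\]
\end{theorem}

\begin{proof}
Write $v^k:=\dt u^k$ and $\psi(r):=2+3r/(1+r)-r$. Young's inequality gives $2\tau_k\inner{v^{k-1},v^k}\le r_k\tau_k\norm{v^k}^2+\tau_{k-1}\norm{v^{k-1}}^2$ for $k\ge2$. Since $r_ka_k=r_k-a_k$, it follows that
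\[
2\tau_k\inner{D_2u^k,v^k}\ge\psi(r_k)\tau_k\norm{v^k}^2-a_k\tau_{k-1}\norm{v^{k-1}}^2 .
\]
This also holds for $k=1$, with the last term absent. The function $\psi$ is concave, with $\psi(0)=2$ and $\psi(r_s)=r_s/(1+r_s)$. Hence $\psi(r_k)\ge r_s/(1+r_s)\ge a_{k+1}$. Testing \eqref{scheme} with $2\tau_kv^k$ and using $2b(b-c)\ge b^2-c^2$ now gives $E^k-E^{k-1}\le2\inner{f^k,u^k-u^{k-1}}$, which is the first claim. Summation by parts yields, for $1\le l\le n$,
\[
E^l\le E^0+2\inner{f^l,u^l}-2\inner{f^1,u^0}-2\sum_{k=2}^l\inner{f^k-f^{k-1},u^{k-1}}.
\]
Let $M:=\max_{0\le l\le n}\sqrt{E^l}$. We have $\norm{u^k}\le\varepsilon^{-1/2}C_\Omega M$ for $k\le n$, and $\norm{f^l}\le S_n$. Thus $M^2\le M\sqrt{E^0}+4\varepsilon^{-1/2}C_\Omega S_nM$, and the second claim follows.
\end{proof}

\begin{remark}
If $f=0$, Lemma \ref{lem:comp} gives $|y_i^n|\le|y_i^0|$ for every mode. Squaring, multiplying by $\lambda_i$ and summing shows that $\norm{u^n}_A\le\norm{u^0}_A$ holds even without \textbf{S1}.
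\end{remark}

\section{$L^2$ norm convergence for a bounded reaction coefficient}

\subsection{A priori estimate}

A coefficient $\kappa$ of either sign is handled by moving $\mu u^n$ into the force.

\begin{theorem}\label{thm:gen}
On every mesh with $\mu\tau<1$, the solution of \eqref{scheme} satisfies
\[
\norm{u^n}\le K_n\Big(\norm{u^m}+\sum_{k=m+1}^n\tau_kF^k\Big),\qquad K_n:=\prod_{k=1}^n\frac1{1-\mu\tau_k},
\]
for $m<n\le N$. If $\tau\le1/(4\kappa^*)$, then $K_n\le\frac43\exp(\frac43\kappa^*t_{n-1})$.
\end{theorem}

\begin{proof}
The sequence $u^n$ solves \eqref{scheme} with the coefficient $\kappa-\mu\le0$ and the force $f^n+\mu u^n$. Let $M_k:=\max_{m\le j\le k}\norm{u^j}$. By induction, the averages \eqref{averages} of this new force are at most $F^k+\mu M_k$. Fix $n$ and define the nondecreasing sequence
\[
Z_l:=\norm{u^m}+\sum_{k=m+1}^n\tau_kF^k+\mu\sum_{k=m+1}^l\tau_kM_k\quad\text{for $m\le l\le n$.}
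\]
Theorem \ref{thm:diss} gives $M_l\le Z_l$, so $Z_l-Z_{l-1}\le\mu\tau_lZ_l$. Hence $\norm{u^n}\le Z_n\le K_nZ_m$. For the bound on $K_n$, use $(1-x)^{-1}\le\min\{4/3,e^{4x/3}\}$ for $0\le x\le1/4$.
\end{proof}

By Remark \ref{rem:doc}, this contains \cite[Theorem 3.1]{LZ}, where the prefactor is $2\exp(4\kappa^*t_{n-1})$.

\subsection{Consistency and convergence}

Let $u\in W^{3,1}(0,T;L^2(\Omega))$ solve \eqref{pde}. The error $e^n:=u(t_n)-u^n$ solves \eqref{scheme} with the force $\eta^n:=D_2u(t_n)-\partial_tu(t_n)$. It remains to sum the averages of this force. Fix $n$ and put
\[
q_i:=\frac{a_i}{1+a_i}=\frac{r_i}{1+2r_i}<\frac12,\qquad
Q_{jk}:=\prod_{i=j+1}^kq_i,\qquad P_j:=\sum_{k=j}^n\tau_kQ_{jk},
\]
where an empty product equals $1$. The data of the error estimate are
\[
G_j:=\tau_j\int_{t_{j-1}}^{t_j}\norm{\partial_{ttt}u}\zd t,\qquad
\xi_0:=\int_0^{t_1}\norm{\partial_{tt}u}\zd t,\qquad \xi_1:=\norm{\dt e^1}.
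\]

\begin{lemma}\label{lem:cons}
The averages \eqref{averages}, formed with $e$ and $\eta$ in place of $u$ and $f$, satisfy
\[
\sum_{k=1}^n\tau_kF^k\le P_1\xi_m+\sum_{j=1}^nP_jG_j .
\]
\end{lemma}

\begin{proof}
Since $\eta^1=-\tau_1^{-1}\int_0^{t_1}t\,\partial_{tt}u\zd t$, we have $F^1\le\xi_m$ for both values of $m$. For $k\ge2$ the formula \eqref{bdf2} is exact on quadratics, so Taylor expansion at $t_{k-1}$ gives
\[
\eta^k=\int_{t_{k-1}}^{t_k}\Big[\frac{1+a_k}{2\tau_k}(t_k-t)^2-(t_k-t)\Big]\partial_{ttt}u\zd t
-\frac{a_k}{2\tau_{k-1}}\int_{t_{k-2}}^{t_{k-1}}(t-t_{k-2})^2\partial_{ttt}u\zd t .
\]
The bracket lies in $[-\tau_k/2,0]$ because $0\le a_k\le1$. Hence $\norm{\eta^k}\le\frac12(G_k+a_kG_{k-1})$, and \eqref{averages} yields
\[
F^k+\tfrac12G_k\le q_k\big(F^{k-1}+\tfrac12G_{k-1}\big)+G_k .
\]
Iterating, we get $F^k\le Q_{1k}\xi_m+\sum_{j=1}^kQ_{jk}G_j$ for $k\ge1$. Multiply by $\tau_k$ and sum over $k$.
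\end{proof}

The numbers $P_j/(1+a_j)$ are the complementary kernels of Zhang and Zhao \cite{ZZ}, and the bound $2\tau$ in the next lemma is theirs. The last bound in the lemma is needed only to recover the estimate of \cite{LZ} under \textbf{S2}. To state it, let $\rho(r):=r^2/(1+2r)$, an increasing function with $\rho(1+\sqrt2)=1$. Let $r_c$ be the largest of the ratios $r_1,\dots,r_N$ that lie below $1+\sqrt2$. Let $N_0$ be the number of the remaining ratios and $\hat r_c$ the largest of them, with $\rho(\hat r_c)^{N_0}:=1$ if $N_0=0$.

\begin{lemma}\label{lem:weights}
On every mesh, $P_j\le2\tau$, $P_1\le t_n$ and $\sum_{j=1}^nP_j\le2t_n$. Moreover,
\begin{equation}\label{constant}
P_j\le C_*\tau_j,\qquad C_*:=\rho(\hat r_c)^{N_0}\Big(N_0+\frac1{1-\rho(r_c)}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The first three bounds follow from $Q_{jk}\le2^{j-k}$; for the third, sum over $j$ first. Next, $\tau_kQ_{jk}=\tau_j\prod_{i=j+1}^k\rho(r_i)$. At most $N_0$ of these factors lie in $[1,\rho(\hat r_c)]$, and the others are at most $\rho(r_c)<1$. So the product is at most $\rho(\hat r_c)^{N_0}\rho(r_c)^{\max\{k-j-N_0,0\}}$. Summing over $k\ge j$ gives \eqref{constant}.
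\end{proof}

\begin{theorem}\label{thm:conv}
On every mesh with $\mu\tau<1$, and for $m<n\le N$,
\begin{align}
\norm{e^n}&\le K_n\Big(\norm{e^m}+2\tau\xi_m+2\tau^2\int_0^{t_n}\norm{\partial_{ttt}u}\zd t\Big),\label{err1}\\
\norm{e^n}&\le K_n\Big(\norm{e^m}+t_n\xi_m+2t_n\max_{1\le j\le n}G_j\Big),\label{err2}\\
\norm{e^n}&\le K_n\Big(\norm{e^m}+C_*\tau_1\xi_m+C_*\sum_{j=1}^n\tau_jG_j\Big).\label{err3}
\end{align}
\end{theorem}

\begin{proof}
Theorem \ref{thm:gen} and Lemma \ref{lem:cons} give $\norm{e^n}\le K_n\big(\norm{e^m}+P_1\xi_m+\sum_{j=1}^nP_jG_j\big)$. Insert the bounds of Lemma \ref{lem:weights}.
\end{proof}

Suppose that $\tau\le1/(4\kappa^*)$, so that $K_n$ is bounded independently of the mesh. Since $\xi_0\le\tau_1\max_t\norm{\partial_{tt}u}$, the estimate \eqref{err1} shows that the scheme with $u^0=u_0$ and the BDF1 start is second-order convergent on arbitrary meshes. The same holds for any start with $\norm{e^1}=O(\tau^2)$ and $\norm{\dt e^1}=O(\tau)$. This includes all the convergence orders asserted in \cite{LZ}.

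The explicit error bounds of \cite{LZ} follow as well. The cases $m=0$ and $m=1$ of \eqref{err2} imply the two estimates of \cite[Theorem 3.3]{LZ}. As $C_*\ge1$, the case $m=0$ of \eqref{err3} implies
\begin{equation}\label{LZform}
\norm{e^n}\le2C_*\exp(4\kappa^*t_{n-1})\Big(\norm{e^0}+2\tau_1\xi_0+3\sum_{j=1}^n\tau_jG_j\Big).
\end{equation}
This is \cite[Theorem 3.2]{LZ}, except that the constant printed there is
\[
C_r=\frac{\rho(\hat r_c)^{N_0}}{1-\rho(r_c)} .
\]
The two constants agree when $N_0=0$. We now show that in general $C_*$ cannot be replaced by $C_r$.

\section{An example}

Take $\kappa=0$ and $m=0$. Let $\varphi$ be a normalized Dirichlet eigenfunction of $-\varepsilon\Delta$ with eigenvalue $\lambda$, and choose $f$ so that $u=\frac12t^2\varphi$. With $u^0=0$ we have $\xi_0=\tau_1$, $G_j=0$, $\eta^1=-\frac12\tau_1\varphi$, and $\eta^k=0$ for $k\ge2$. Thus $e^n=-y^n\varphi$, where $y^0=0$ and
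\[
D_2y^1+\lambda y^1=\tfrac12\tau_1,\qquad D_2y^k+\lambda y^k=0\quad\text{for $k\ge2$.}
\]
Fix $N_0\ge1$, and choose $r_k=1+\sqrt2$ for $2\le k\le N_0+1$ and $r_k=1$ afterwards. Let $N\to\infty$, so that $\tau\to0$. Then \textbf{S2} holds and $C_r=3/2$.

For $n=N_0+1$, the quotient $y^n/\tau_1^2$ is a continuous function of $\lambda\tau_1\ge0$. If $\lambda\tau_1=0$, each of the first $n$ increments of $y$ equals $\frac12\tau_1^2$, because $\rho(1+\sqrt2)=1$. Therefore
\[
\norm{e^{N_0+1}}=\Big(\frac{N_0+1}2+o(1)\Big)\tau_1^2 .
\]
With $C_r$ in place of $C_*$, the right side of \eqref{LZform} would be $(6+o(1))\tau_1^2$, which is too small when $N_0\ge12$. So a term growing with $N_0$ is needed in \eqref{constant}. The order of convergence is not affected.

We report no new computations. The experiments in \cite[Section 4]{LZ} show second order on random meshes whose ratios reach several hundred, and \eqref{err1} accounts for the time accuracy observed there.

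\section{Concluding remarks}

The stability proof uses the mesh only through the inequalities $0\le a_n\le1$, which always hold. It uses the spatial operator only through an orthonormal eigenbasis with eigenvalues bounded below. It therefore applies without change to symmetric finite element, finite difference and spectral discretizations on a fixed spatial mesh.

There is no conflict with the zero-stability bound $1+\sqrt2$. That bound concerns perturbations of the starting values measured without division by $\tau_1$, whereas we follow \cite{LZ,LL} in measuring $\dt u^1$. Finally, Lemma \ref{lem:comp} requires a real $\lambda$. We make no claim about the complex test equation discussed in \cite[Remark 3]{LZ}, or about principal parts that are time-dependent or not self-adjoint.

\end{document}
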